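\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\supp}{supp}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\cS}{\mathcal S}
\newcommand{\s}{\mathbf s}
\newcommand{\F}{\mathbb F}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Equality in the Generalized\\ Kneser Coloring Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The colorability defect bound of Dol'nikov, K\v r\'\i\v z and Ziegler states that the $r$-uniform Kneser hypergraph of a set system $\cS$, with intersection multiplicities $\s$, needs at least $\cd^r_\s\cS/(r-1)$ colors.

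We determine when this is an equality, for all $r\ge3$, all multiplicities and all set systems. It happens exactly when that many colors can be achieved by the pigeonhole principle on disjoint blocks of the ground set, and every optimal coloring then exhibits such blocks. For all other set systems the bound improves to $\lceil(\cd^r_\s\cS+1)/(r-1)\rceil$. The characterization is false for $r=2$.
\end{abstract}

\section{Introduction}

Lov\'asz' solution \cite{Lo} of Kneser's conjecture has been extended in three directions. Alon, Frankl \& Lov\'asz \cite{AFL} passed from pairs of disjoint sets to $r$-tuples, Sarkaria \cite{Sa} allowed elements to be used several times, and Dol'nikov \cite{Do} and K\v r\'\i\v z \cite{Kr} admitted arbitrary set systems. Ziegler \cite[Thm.~5.1]{Z} united these in the inequality
\begin{equation}\label{e:Z}
\chi(\KG^r_\s\cS)\ \ge\ \Big\lceil\frac{\cd^r_\s\cS}{r-1}\Big\rceil .
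\end{equation}
As Lange \& Ziegler \cite{LZ} explain, the hyperedges here must be multisets, and the proof in \cite{Z} requires the multiplicities to be smaller than the largest prime factor of~$r$. For the system of all $k$-sets this restriction was weakened in \cite{ACCFS} and removed in~\cite{AJ}. Other work replaces the defect by larger parameters when there are no multiplicities \cite{AH,AA}, or permits small pairwise intersections~\cite{AJS}.

Much less is known about the case of equality, $(r-1)\chi=\cd$. For $r=2$, Alishahi, Hajiabolhassan \& Meunier \cite{AHM} raised the problem of characterizing it and, extending a lemma of Chen \cite{Ch}, gave a necessary condition; deciding equality is NP-hard \cite{DMM}. For $r\ge3$ the closest results concern the system of all $k$-sets without multiplicities. Xu, Yang \& Zhang \cite{XYZ} described the critical colorings for $k=2$. Kan, Lu \& Yuan \cite{KLY}, answering a question from \cite{GGMS}, described the extremal colorings when $r$ is sufficiently large in terms of $k$ and the number of colors; their theorem also covers near-equality.

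In this paper we obtain
\begin{itemize}\itemsep=-2pt
\item a rigidity theorem for equality in \eqref{e:Z}, valid for every set system, every $r\ge3$ and all multiplicities $s_e<r$ (Theorem~\ref{t:main}),
\item a strict form of \eqref{e:Z} with an explicit description of the exceptions (Corollary~\ref{c:strict}), and
\item chromatic numbers that are not given by \eqref{e:Z}, nor by the equitable defect or the alternation number (Section~\ref{s:special}).
\end{itemize}
We need \eqref{e:Z} itself without the restriction on the multiplicities, and prove it along the way. Topology enters once, to produce a well-behaved optimal solution of the defect problem. The global structure is then obtained by exchanging one element at a time.

\section{Notation and Color Systems}

Throughout, $\cS$ is a family of nonempty subsets of $[n]=\{1,\dots,n\}$, whose sets we call \emph{members}. For a vector $\s=(s_1,\dots,s_n)$ of multiplicities and $B\subseteq[n]$ put $\s(B)=\sum_{e\in B}s_e$. Multisets are identified with nonnegative integer vectors. We write $X+u$ and $X-u$ for inserting and deleting one element.

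A tuple $R=(R_1,\dots,R_r)$ of sets, repetitions allowed, is \emph{$\s$-disjoint} if its \emph{leftover}
\[
L\ =\ \s-\sum_{j=1}^r\mathbf 1_{R_j}
\]
is nonnegative. The indices $j$ are called \emph{positions}, and $j$ is a \emph{vacancy} of $e$ if $e\notin R_j$.

For $1\le s_e<r$, a \emph{coloring} of the Kneser hypergraph $\KG^r_\s\cS$ is a map $\gamma:\cS\to[t]$ for which no $\s$-disjoint $r$-tuple of members is monochromatic. The least possible $t$ is $\chi(\KG^r_\s\cS)$. The \emph{colorability defect} $\cd^r_\s\cS$ is the least value of $|L|$ over all $\s$-disjoint $r$-tuples of sets that contain no member.

The induction on $r$ needs a slightly wider setting. A \emph{color system} $(C,r,\s)$ consists of an integer $r\ge2$, multiplicities $0\le s_e\le r$, and an inclusion-preserving map $C:2^{[n]}\to2^{[t]}$, $t\ge1$, that is \emph{proper}:
\[
C(R_1)\cap\dots\cap C(R_r)=\emptyset\qquad\text{for every $\s$-disjoint $r$-tuple $R$.}
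\]
A set $X$ \emph{has color} $c$ if $c\in C(X)$, and is \emph{free} if $C(X)=\emptyset$. By properness the empty set is free. The \emph{defect} of the system is the least size of the leftover of an $\s$-disjoint $r$-tuple of free sets. The system is \emph{tight} if its defect is $(r-1)t$.

A coloring $\gamma$ yields the color system $C(X)=\{\gamma(S):S\in\cS,\ S\subseteq X\}$, whose defect is $\cd^r_\s\cS$.

\section{Block Colorings}

\begin{defn}
A \emph{block cover} of $\cS$ consists of pairwise disjoint sets $B_1,\dots,B_t\subseteq[n]$ and integers $k_1,\dots,k_t\ge0$ such that $\s(B_c)<r(k_c+1)$ for all $c$, and such that every member $S$ satisfies $|S\cap B_c|>k_c$ for some~$c$.
\end{defn}

\begin{lemma}\label{l:block}
If $\cS$ has a block cover with $t$ blocks, then $\chi(\KG^r_\s\cS)\le t$.
\end{lemma}

\begin{proof}
Give $S$ a color $c$ with $|S\cap B_c|>k_c$. Any $r$ members of color $c$ use the elements of $B_c$ at least $r(k_c+1)>\s(B_c)$ times, so they are not $\s$-disjoint.
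\end{proof}

The usual greedy coloring of $\binom{[n]}k$ is of this kind, with $k_t=k-1$ and all other $k_c=0$. Without multiplicities these are the threshold colorings of \cite{GGMS,KLY}.

\section{A Rigidity Theorem}

\begin{thm}\label{t:main}
Let $r\ge3$ and $1\le s_e<r$ for all $e$, and let $\gamma:\cS\to[t]$ be a coloring of $\KG^r_\s\cS$. Then $\cd^r_\s\cS\le(r-1)t$. If equality holds, then $\cS$ has a block cover $(B_c,k_c)_{c\in[t]}$ such that for every color~$c$:
\begin{enumerate}\itemsep=-2pt
\item[\rm(i)] $\s(B_c)=r(k_c+1)-1$;
\item[\rm(ii)] every set $X$ with $|X\cap B_c|=k_c+1$ and $|X\cap B_d|=k_d$ for all $d\ne c$ contains a member, and all members contained in $X$ have color~$c$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:strict}
Let $1\le s_e<r$, where not all $s_e$ equal $r/2$, and put $g=\gcd(r,s_1,\dots,s_n)$. If $\cS$ has a block cover with $\cd^r_\s\cS/(r-g)$ blocks, then this number is $\chi(\KG^r_\s\cS)$. In every other case
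\[
\chi(\KG^r_\s\cS)\ \ge\ \Big\lceil\frac{\cd^r_\s\cS+1}{r-g}\Big\rceil .
\]
\end{cor}

\begin{proof}
The hypothesis means that $r/g\ge3$. Repeating each set $g$ times turns an $(\s/g)$-disjoint $(r/g)$-tuple into an $\s$-disjoint $r$-tuple. Hence a coloring of $\KG^r_\s\cS$ with $t$ colors is also one of $\KG^{r/g}_{\s/g}\cS$, and
\[
\cd^r_\s\cS\ \le\ g\,\cd^{r/g}_{\s/g}\cS\ \le\ (r-g)t .
\]
If equality holds, Theorem~\ref{t:main} gives a block cover with $t$ blocks for $(r/g,\s/g)$, which is also one for $(r,\s)$. Lemma~\ref{l:block} gives the converse.
\end{proof}

The proof of Theorem~\ref{t:main} has three parts. Section~\ref{s:bal} introduces balanced tuples and shows that each of them defines blocks, which for $r\ge3$ survive the exchange of an element. Section~\ref{s:proof} derives the theorem from the Balancing Lemma~\ref{l:top}, a statement about prime powers~$r$. That lemma is proved in Section~\ref{s:top}.

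\section{Balanced Tuples}\label{s:bal}

In this section $(C,r,\s)$ is a tight color system. An $\s$-disjoint tuple of free sets is \emph{optimal} if its leftover has size $(r-1)t$. Two optimal tuples are \emph{adjacent} if one arises from the other by deleting one element from one set and inserting one element into one set. We use two observations repeatedly; the first is optimality and the second is properness.
\begin{enumerate}
\item[(O)] If $R$ is optimal, $u\in L$ and $u\notin R_j$, then $R_j+u$ is not free.
\item[(P)] Let $R$ be $\s$-disjoint with leftover $L$, and let $M\le L$. If $M$ can be listed as $(u_j)_{j\ne h}$ so that every $R_j+u_j$ has color $c$, then $R_h\cup\supp(L-M)$ does not have color~$c$.
\end{enumerate}

\begin{defn}
An optimal tuple $R$ is \emph{balanced} if $L=L_1+\dots+L_t$ with $|L_c|=r-1$, and for every color $c$ and every position $h$ there is a \emph{$(c,h)$-filling}: a listing $(u_j)_{j\ne h}$ of the multiset $L_c$ such that every $R_j+u_j$ has color~$c$.
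\end{defn}

For $r=2$ this is essentially the configuration found by Chen \cite{Ch} and in \cite{AHM}. Let $R$ be balanced. By (O), and by (P) applied to the colors $d\ne c$,
\begin{equation}\label{e:one}
C(R_j+u)=\{c\}\qquad\text{whenever $u\in L_c$ and $u\notin R_j$.}
\end{equation}
So the $L_c$ have disjoint supports and are determined by $R$. Call a position a vacancy of a multiset $T$ if it is a vacancy of some element of $T$. Then
\begin{equation}\label{e:hall}
\text{every nonempty $T\le L_c$ has at least $|T|+1$ vacancies,}
\end{equation}
as one sees from a $(c,h)$-filling with $h$ a vacancy of $T$. In particular, each $u\in L$ has at least two vacancies. Taking for $T$ all copies of $u$ shows that $s_u<r$. We call $e$ \emph{movable} if $0<s_e<r$; thus leftover elements are movable.

\begin{lemma}[Exchange]\label{l:ex}
Let $R$ be balanced, and let $e\in R_i\setminus R_h$.
\begin{enumerate}\itemsep=-2pt
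\item[\rm(a)] If $R_h+e$ is free, then moving $e$ from $R_i$ to $R_h$ gives a balanced tuple with the same $L_1,\dots,L_t$.
\item[\rm(b)] If $R_h+e$ has color $c$, and $(u_j)_{j\ne h}$ is a $(c,h)$-filling, then replacing $R_i$ by $R_i-e+u_i$ gives a balanced tuple $R'$, with $L'_c=L_c-u_i+e$ and $L'_d=L_d$ for $d\ne c$. With $u_h:=e$, the list $(u_j)_{j\ne i}$ is a $(c,i)$-filling of~$R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The new tuple is optimal and has the same leftover. All fillings still work at position $h$, by monotonicity. They also work at position $i$: if $v\in L_d$ and $v\notin R_i$, then $R_i-e+v$ is not free by (O), and it lies in $R_i+v$, whose only color is~$d$.

(b) Write $u=u_i$. The tuple $R'$ is $\s$-disjoint, with leftover $L-u+e$. The list $(u_j)_{j\ne i}$ exhausts $L_c'$ and gives color $c$ to all positions other than $i$. By (P),
\begin{equation}\label{e:star}
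R'_i\cup\supp(L-L_c)\quad\text{does not have color $c$.}
\end{equation}
Since $R_i'\subseteq R_i+u$, it follows from \eqref{e:one} that $R'_i$ is free. So $R'$ is optimal.

Let $d\ne c$, $v\in L_d$ and $v\notin R_i$. The set $R_i'+v$ is not free by (O), and it lacks color $c$ by \eqref{e:star}. It lacks every color $d'\notin\{c,d\}$ by (P), being a subset of $R_i\cup\supp(L-L_{d'})$. So it has color $d$, and the fillings for all colors $d\ne c$ remain valid in $R'$. Now (O) and (P) show that $R'_j+v$ has color $c$ whenever $v\in L'_c$ and $v\notin R'_j$.

By Hall's theorem it remains to check \eqref{e:hall} for a nonempty $T\le L'_c$. The only changes of vacancies are that $e$ gains $i$ and $u$ loses $i$. If $e\in T$, then $T$ has the vacancy $i$, and $|T|$ further ones from the list $(u_j)_{j\ne i}$. If $e,u\notin T$, nothing has changed. If $e\notin T$ and $u\in T$, then $T+u\le L_c$. In this case $T$ had at least $|T|+2$ vacancies in $R$, and it loses at most one.
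\end{proof}

Let $e$ be movable. Then \emph{$C(R_h+e)$ has at most one element and is the same for all vacancies $h$ of $e$}. For $e\in L$ this is \eqref{e:one}. Otherwise $e$ lies in some $R_i$; if some $R_h+e$ has color $c$, apply Lemma~\ref{l:ex}(b) and then \eqref{e:one} to $R'$. We may therefore define the pairwise disjoint \emph{blocks}
\[
B_c(R)\ =\ \{e\text{ movable}:\ C(R_h+e)=\{c\}\text{ for the vacancies $h$ of }e\}.
\]
Movable elements outside the blocks are \emph{neutral}. Note that $\supp L_c\subseteq B_c(R)$.

The next lemma is the one that fails for $r=2$.

\begin{lemma}[Invariance]\label{l:inv}
If $r\ge3$, then adjacent balanced tuples $R,R'$ have the same blocks, and $|R_j\cap B_c|=|R'_j\cap B_c|$ for all $j$ and~$c$.
\end{lemma}

\begin{proof}
Let $R'\ne R$ arise by deleting $e$ from $R_i$ and inserting $u$ at position $h$. An element with a vacancy at an unchanged position belongs to the same block, or to none, for both tuples. There are two kinds of adjacency.

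If $u=e$, then $e$ is neutral for both tuples, and $L'_c=L_c$ for all $c$ by Lemma~\ref{l:ex}(a).

If $u\ne e$, then $u\in L$, and $h=i$ by (O). Only position $i$ changes, so every element of $L$ or $L'$ has a vacancy at an unchanged position. Since $R'_i+e=R_i+u$, the elements $e$ and $u$ lie in the same block $B_{c_0}$, for both tuples. Hence $L'_{c_0}=L_{c_0}-u+e$, and $L'_c=L_c$ for $c\ne c_0$.

In both cases it suffices to show that the blocks agree. By symmetry, suppose that $f\in B_c(R)\setminus B_c(R')$. Then $f\notin\{e,u\}$, and $f$ lies in all unchanged sets. Let $\ell$ be a vacancy of $f$; it is a vacancy in both tuples. Take a $(c,\ell)$-filling $(w_j)$ of $R$. If $f\in B_d(R')$ for some $d$, necessarily $d\ne c$, take also a $(d,\ell)$-filling $(v_j)$ of~$R'$.

Choose an unchanged position $j$ with $w_j\in L'_c$ and, if $d$ is defined, with $v_j\in L_d$. For $u=e$ any of the $r-2\ge1$ unchanged positions will do. For $u\ne e$ there are $r-1\ge2$ unchanged positions. At most one of them is excluded, because at most one of $c,d$ equals~$c_0$.

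Apply Lemma~\ref{l:ex}(b) to $f\in R_j\setminus R_\ell$. By \eqref{e:star},
\begin{equation}\label{e:no}
(R_j-f+w_j)\cup\supp(L-L_c)\quad\text{does not have color $c$.}
\end{equation}
Now exchange $f$ in $R'$ instead, recalling that $R'_j=R_j$. If $f$ is neutral for $R'$, then Lemma~\ref{l:ex}(a) and \eqref{e:one} show that $R_j-f+w_j$ has color $c$. If $f\in B_d(R')$, then Lemma~\ref{l:ex}(b) and \eqref{e:one} show that $R_j-f+v_j+w_j$ has color $c$. Both contradict \eqref{e:no}.
\end{proof}

\section{Proof of the Rigidity Theorem}\label{s:proof}

Call a balanced tuple \emph{even} if, for each $c$, the number $|R_j\cap B_c(R)|$ does not depend on~$j$. When $r=p^a$ is a prime power, we identify the positions with the group $G=(\mathbb Z/p)^a$, which then acts on tuples by translating the positions.

\begin{lemma}[Balancing Lemma]\label{l:top}
Let $r$ be a prime power. Every color system $(C,r,\s)$ has defect at most $(r-1)t$. If it is tight, then there is a balanced tuple $R$ that is joined to each of its translates by a sequence of balanced tuples, consecutive ones being equal or adjacent.
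\end{lemma}

\begin{prop}\label{p:even}
Every color system has defect at most $(r-1)t$. Every tight color system with $r\ge3$ has an even balanced tuple.
\end{prop}

For prime powers this follows from Lemmas \ref{l:top} and~\ref{l:inv}. The general case uses the factorization argument of \cite{AFL,Kr}. As in \cite{ACCFS}, the multiplicities have to be shared between the two factors; in addition we must carry the blocks through the argument.

\begin{proof}[\bfseries Reduction of Proposition~\ref{p:even} to prime powers]
We use induction on $r$. If $r$ is not a prime power, write $r=pm$ with $p$ its least prime factor, so that $m\ge3$. Divide the positions into $m$ \emph{groups} of size~$p$.

(1) \emph{Outer and inner systems.} Write $\s=m\mathbf q+\s^*$ with $0\le s^*_e<m$. Note that $q_e<p$ whenever $s_e^*>0$. For $Y\subseteq[n]$ put $\s^Y=\mathbf q+\mathbf 1_Y$, and let $C^*(Y)$ be the set of colors shared by all sets of some $\s^Y$-disjoint $p$-tuple.

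If $(Y_1,\dots,Y_m)$ is $\s^*$-disjoint, then the concatenation of $\s^{Y_a}$-disjoint $p$-tuples, $a=1,\dots,m$, is $\s$-disjoint, and its leftover is the sum of the $m+1$ leftovers involved. Hence $(C^*,m,\s^*)$ is a color system, the \emph{outer} system. If the $Y_a$ are free for $C^*$, then each $(C,p,\s^{Y_a})$ is a color system, an \emph{inner} system. By induction the defect of $(C,r,\s)$ is at most
\[
(m-1)t+m(p-1)t\ =\ (r-1)t .
\]
Assume now that equality holds. Then the outer system is tight, and so are the inner systems of any optimal outer tuple. By induction choose an even balanced outer tuple $(Y_1,\dots,Y_m)$, with leftovers $L^*_c$ and blocks $B^*_c$.

(2) \emph{Any balanced inner tuples $R^1,\dots,R^m$ concatenate to a balanced tuple $R$.} The tuple $R$ is optimal. Put $L_c=L^*_c+\sum_aL^a_c$, where the $L^a_c$ are the leftovers of $R^a$. Let $u\in L^*_c$ and $u\notin Y_a$. As $q_u<p$, the element $u$ has a vacancy $j$ in group $a$, and $R_j+u$ has some color $d$ by (O). An inner $(d,j)$-filling shows that $d\in C^*(Y_a+u)$, so $d=c$ by \eqref{e:one}. Thus $u$ and $L^a_c$ together give color $c$ to all positions of group~$a$.

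For a position $h$ in group $a_0$, do this in every group $a\ne a_0$, with the elements $u$ supplied by an outer $(c,a_0)$-filling. In group $a_0$ use an inner $(c,h)$-filling. The result is a $(c,h)$-filling of~$R$.

(3) \emph{Evenness within a group.} Choose each $R^a$ by Lemma~\ref{l:top}, and let $B_c=B_c(R)$. Move $R^a$ along a sequence to one of its translates, keeping the other groups fixed. By (2) and Lemma~\ref{l:inv}, the number $|R_j\cap B_c|$ has the same value $k_{ca}$ for all $j$ in group $a$. Counting the elements of $B_c$ in the $a$-th inner system gives
\begin{equation}\label{e:count}
\mathbf q(B_c)+|Y_a\cap B_c|\ =\ p\,k_{ca}+p-1 .
\end{equation}

(4) \emph{If $s^*_e>0$, then $e\in B_c$ if and only if $e\in B^*_c$.} Choose $a$ with $e\notin Y_a$, and a vacancy $h$ of $e$ in group $a$. If $e\in B_c$, then $R_h+e$ and an inner $(c,h)$-filling show that $c\in C^*(Y_a+e)$, that is, $e\in B^*_c$.

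It remains to exclude that $e\in B^*_c$ is neutral for $R$. Such an $e$ is not left over, so $e\in Y_b$ for some $b\ne a$, and $e\in R_i$ for some $i$ in group $b$. Let $u$ be the entry at $b$ of an outer $(c,a)$-filling. By Lemma~\ref{l:ex}(b), the set $Y_b-e+u$ is free for $C^*$. On the other hand, as in (2), $u$ and $L^b_c$ give color $c$ to all positions of group $b$. By Lemma~\ref{l:ex}(a) and \eqref{e:one}, this stays true after $e$ has been moved from $R_i$ to $R_h$. So $c\in C^*(Y_b-e+u)$, a contradiction.

By (4) we have $Y_a\cap B_c=Y_a\cap B^*_c$, whose size does not depend on $a$. By \eqref{e:count}, neither does $k_{ca}$. Hence $R$ is even.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{t:main}]
We may assume $t\ge1$. The inequality is contained in Proposition~\ref{p:even}. In the case of equality take an even balanced tuple $R$, with blocks $B_c$, and put $k_c=|R_j\cap B_c|$. Then $\s(B_c)=rk_c+|L_c|$, which is~(i). Call $X\subseteq[n]$ a \emph{base} if $|X\cap B_c|=k_c$ for all~$c$.

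\emph{Claim: every base is the first set of a balanced tuple with the blocks $B_c$.}

By Lemma~\ref{l:inv}, exchanges preserve the blocks and evenness. All elements are movable, so Lemma~\ref{l:ex}(a) lets us insert any neutral element into $R_1$, or delete it from $R_1$. It therefore suffices to pass from $R_1$ to $R_1-e+f$, for given $e\in R_1\cap B_c$ and $f\in B_c\setminus R_1$.

First arrange that $f\in L_c$. If this is not yet so, then $f\in R_i$ for some $i\ne1$, and we apply Lemma~\ref{l:ex}(b) with $h=1$; this does not change $R_1$. A $(c,1)$-filling puts a copy of $f$ on some position $j$. Transferring this copy to position $1$ gives a $(c,j)$-filling $(u_\ell)$ with $u_1=f$.

The sets $R_j$ and $R_\ell+u_\ell$, $\ell\ne j$, are $\s$-disjoint. Since $s_e<r$, one of them does not contain $e$, say the one at position $h$; here $h\ne1$. Suppose that $h\ne j$. Then $R_h+u_h$ has more elements in $B_c$ than $R_j$ does, so it contains some $x\in B_c\setminus R_j$. If $x=u_h$, transfer $u_h$ to position $j$. Otherwise apply Lemma~\ref{l:ex}(b) to $x\in R_h\setminus R_j$ and the filling $(u_\ell)$.

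In all cases, including $h=j$, we now have a balanced tuple with the same first set, with $e\notin R_h$, and with a $(c,h)$-filling that puts $f$ on position $1$. Lemma~\ref{l:ex}(b) replaces $R_1$ by $R_1-e+f$, and the Claim is proved.

So all bases are free. A set $S$ with $|S\cap B_c|\le k_c$ for all $c$ lies in a base, and hence is not a member. Thus the $(B_c,k_c)$ form a block cover. Finally, a set as in (ii) is a base plus an element of $B_c$. By the Claim and the definition of the blocks, it has color $c$ and no other.
\end{proof}

\section{The Euler Class and the Balancing Lemma}\label{s:top}

We use cohomology with coefficients in $\F_p$, and two standard facts about $G=(\mathbb Z/p)^a$.
\begin{enumerate}
\item[(E)] A real representation $W$ of $G$ without nonzero fixed vectors has nonzero Euler class in $H^{\dim W}(G)$. Indeed, this class is a product of nonzero linear forms in a polynomial subring of $H^*(G)$. This is the fact behind the topological Tverberg theorem for prime powers; see \cite{Vo}.
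\item[(T)] The transfer $H^*(U)\to H^*(G)$ vanishes for every proper subgroup $U$. Indeed, restriction is onto because $U$ is a direct factor, and restriction followed by transfer is multiplication by $[G:U]$; see \cite[Chap.~III]{Br}.
\end{enumerate}
The idea of looking for an invariant component of the set of solutions appears, for $G=\mathbb Z/2$ and Fan's lemma, in \cite[Sect.~3]{AHM}.

\begin{proof}[\bfseries Proof of Lemma~\ref{l:top}]
Put $D=(r-1)t$, and assume that the defect is at least $D$. We show that it equals $D$ and find the required tuple.

(1) \emph{The test map.} Let $P$ be the polytope of all $n\times r$ matrices $x$ with entries in $[0,1]$ and row sums $s_e$. The group $G$ permutes the columns. Put
\[
y_{ej}=\max\{0,\,x_{ej}-1+\tfrac1r\},\qquad Y_j(x)=\{e:y_{ej}>0\}.
\]
The tuple $Y(x)$ is $\s$-disjoint, since for $s_e<r$ any $s_e+1$ numbers larger than $1-1/r$ add up to more than $s_e$. Define a $t\times r$ matrix $\varphi(x)$ by
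\[
\varphi_{cj}(x)\ =\ \sum_{X:\ c\in C(X)}\ \prod_{e\in X}y_{ej}.
\]
This entry is positive if and only if $Y_j(x)$ has color $c$. By properness $\varphi(x)$ lies in the cone $Q$ of nonnegative matrices with a zero in each row. Subtracting the row means maps $Q$ homeomorphically onto the $D$-dimensional space $W$ of matrices with zero row sums. We obtain an equivariant map $\Phi:P\to W$, which vanishes at $x$ exactly if all $Y_j(x)$ are free. The representation $W$ has no nonzero fixed vector.

For a face $\sigma$ of $P$ let $A_j(\sigma)=\{e:x_{ej}=1\text{ on }\sigma\}$. Let $d_e$ be the multiplicity of $e$ in the leftover of the tuple $A(\sigma)$, and let $T_e$ be the set of columns in which row $e$ is not constant on $\sigma$. Either $d_e=0$ and $T_e=\emptyset$, or $0<d_e<|T_e|$ and row $e$ contributes $|T_e|-1$ to $\dim\sigma$. Hence
\begin{equation}\label{e:dim}
\textstyle\sum_e d_e\ \le\ \dim\sigma .
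\end{equation}
If $\Phi$ has a zero $x\in\sigma$, then the sets $A_j(\sigma)\subseteq Y_j(x)$ are free. So $\Phi$ has no zero on the $(D-1)$-skeleton $P'$. For an oriented $D$-face $\sigma$ let $\omega(\sigma)\in\F_p$ be the degree of $\Phi:\partial\sigma\to W\setminus0$, reduced mod~$p$. Then $\omega$ is a cellular cocycle. It is $G$-invariant, since for odd $p$ the group preserves the orientation of~$W$.

(2) \emph{If $\omega(\sigma)\ne0$, then the system is tight and $R=A(\sigma)$ is balanced.} The map $\Phi$ has a zero on $\sigma$. By \eqref{e:dim} the defect equals $D$, the tuple $R$ is optimal, and $|T_u|=d_u+1$ for every leftover element $u$. For $j\in T_u$ choose a color $c(u,j)$ of $R_j+u$, using (O).

Let $\Sigma$ be the join of the boundaries of the simplices $\{u\}\times T_u$. Let $\Sigma'$ be the join of the boundaries of the simplices $\{c\}\times G$, $c\in[t]$. Both are $(D-1)$-spheres, and $Q$ is the cone over $\Sigma'$. Adding a face of $\Sigma$ to $R$ gives an $\s$-disjoint tuple. So, by properness,
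\[
\lambda:\ (u,j)\longmapsto(c(u,j),\,j)
\]
is a simplicial map $\Sigma\to\Sigma'$. We also write $\lambda$ for its linear extension.

At a point $x\in\partial\sigma$, some entry $x_{uj}$ with $j\in T_u$ equals $1$: one such entry is $0$ or $1$, and if it is $0$ then the other $d_u$ entries in $T_u$ are $1$. Thus $z(x)=(y_{uj})_{j\in T_u}$ is a nonzero point of the cone over $\Sigma$. The support of $\lambda z(x)$ is nonempty and is contained in that of $\varphi(x)$. Hence the linear homotopy between $\lambda z$ and $\varphi$ on $\partial\sigma$ stays in $Q\setminus0$. It follows that $\lambda$ has nonzero degree.

Regard oriented simplices as exterior products of their vertices. The fundamental cycle of $\Sigma$ is the exterior product of the $D$ vectors $(u,j)-(u,j_u)$, where $j_u\in T_u$ is fixed and $j\in T_u-j_u$. That of $\Sigma'$ is the exterior product of a basis of $W$. As $\lambda$ sends the first to a nonzero multiple of the second, it sends each of these vectors into $W$. This says that $c(u,j)=c(u)$ does not depend on~$j$.

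Let $L_c$ consist of the leftover copies of the elements $u$ with $c(u)=c$. Since the degree is nonzero, every facet of $\Sigma'$ is the bijective image of a facet of $\Sigma$. A facet of $\Sigma'$ omits one arbitrary position for each color, and a facet of $\Sigma$ selects $d_u$ positions for each $u$. Therefore $|L_c|=r-1$, and all fillings exist.

(3) \emph{An invariant component.} Form a graph on the $D$-faces with $\omega(\sigma)\ne0$, joining two of them if they lie in a common $(D+1)$-face. The restriction $\omega_K$ of $\omega$ to a component $K$ is again a cocycle, and it is invariant under the stabilizer $G_K$. We claim that some component is $G$-invariant; in particular, the graph is not empty.

The groups $H^i(P,P')$ vanish for $i<D$, and $H^D(P,P')$ is the space $Z$ of cellular $D$-cocycles. For a subgroup $U\le G$, the Serre spectral sequence therefore identifies the Borel cohomology group $H^D_U(P,P')$ with the invariants $Z^U$. Under this identification the transfer to $G$ is $\zeta\mapsto\sum_{g\in G/U}g\zeta$. Since $P$ is contractible, we obtain maps
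\[
\varepsilon_U:\ Z^U=H^D_U(P,P')\longrightarrow H^D_U(P)=H^D(U)
\]
that commute with transfers. The class $\omega\in Z^G$ is the pull-back under $\Phi$ of the equivariant Thom class of $W$. So $\varepsilon_G(\omega)$ is the Euler class, which is nonzero by (E). But $\omega$ is the sum of the transfers of the $\omega_K$ from $G_K$ to $G$, taken over representatives $K$ of the orbits of components. If all $G_K$ were proper subgroups, (T) would give $\varepsilon_G(\omega)=0$. This proves the claim.

Let $\sigma$ belong to an invariant component, and put $R=A(\sigma)$. By (2) the system is tight, and all faces of the component give balanced tuples. If two of these faces lie in a $(D+1)$-face $\tau$, then their tuples both contain $A(\tau)$, whose leftover has size at most $D+1$ by \eqref{e:dim}. So these tuples are equal or adjacent. A path from $\sigma$ to $g\sigma$ now joins $R$ to $gR$.
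\end{proof}

\section{Special Cases}\label{s:special}

For the complete hypergraph and constant multiplicity $s$, the defect is $\max\{sn-r(k-1),0\}$ by \cite[Lemma~3.2]{Z}. Equality in Sarkaria's bound becomes an arithmetic condition.

\begin{cor}\label{c:complete}
Let $r\ge3$, $1\le s<r$ and $n\ge k\ge2$, with $sn=r(k-1)+(r-1)t$ for an integer $t\ge1$. Then $\chi(\KG^r_s\binom{[n]}k)=t$ if and only if there is an integer $b\ge0$ such that $s$ divides $r(b+1)-1$ and $bt\le k-1$. Otherwise the chromatic number exceeds~$t$.
\end{cor}

\begin{proof}
If $t$ colors suffice, then summing (i) over the blocks gives $\sum_ck_c\le k-1$, and we take for $b$ the least $k_c$. Conversely, put $k_1=\dots=k_{t-1}=b$ and $k_t=k-1-(t-1)b$. The numbers $r(k_c+1)-1$ add up to $sn$. The first $t-1$ of them are divisible by $s$, hence so is the last. A partition of $[n]$ into blocks of sizes $(r(k_c+1)-1)/s$ is then a block cover.
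\end{proof}

\begin{example}
For every $t\ge3$ we have $\chi\big(\KG^{16}_7\binom{[9t-16]}{3t-6}\big)=t+1$, while \eqref{e:Z} gives $t$. Indeed, here $b\ge3$, so the condition $bt\le k-1$ fails. For the upper bound take blocks with $(|B_c|,k_c)$ equal to $(4,1)$, $(4,1)$, $(2,0)$, $(1,0)$, and $t-3$ times $(9,3)$.
\end{example}

The theorem also adds to the known bounds when there are no multiplicities.

\begin{example}
Let $\s=(1,\dots,1)$, $r\ge3$, $k\ge2$, $t\ge1$ and $n=rk+(r-1)t$. Fix $A\subseteq[n]$ with $|A|=rk$. Let $\cS$ consist of all $(k+1)$-sets and of all $k$-sets not contained in $A$. The defect is $(r-1)t$. It is attained by dealing out the elements of $A$ cyclically, in any order. Hence the bounds from the equitable defect \cite{AA} and from the alternation number \cite{AH} both give $t$. We claim that $\chi=t+1$.

The block $A$ with threshold $k$, together with $t$ blocks of size $r-1$ and threshold $0$, gives $\chi\le t+1$. Suppose that $t$ colors suffice, and let $\kappa=\sum_ck_c$ for the blocks of Theorem~\ref{t:main}. Exactly $r(k-\kappa)$ elements lie outside the blocks. So there is a base of size $\kappa+r(k-\kappa)$. It contains no member, which forces $\kappa=k$. Then all bases are $k$-subsets of $A$, so $A$ contains every block with $k_c\ge1$. But these blocks have at least $rk+r-1$ elements in total.
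\end{example}

Finally, the colors need not all have the same matching number.

\begin{cor}
In the setting of Theorem~\ref{t:main}, let $\nu_c\le r-1$ be the largest length of an $\s$-disjoint tuple of members of color $c$. Then $\cd^r_\s\cS\le\sum_c\nu_c$. If equality holds, then $\cS$ has a block cover with $\s(B_c)=rk_c+\nu_c$ for all $c$, and with $k_c=0$ whenever $\nu_c<r-1$.
\end{cor}

\begin{proof}
For each $c$ add $r-1-\nu_c$ new elements of multiplicity $1$, and make each of them a one-element member of color $c$. This gives a coloring again, and it raises the defect by the number of new elements. Apply Theorem~\ref{t:main}. A new element of color $c$ must lie in a block with threshold $0$, and by (ii) that block is $B_c$. Now delete the new elements.
\end{proof}

\section{Limits of Rigidity}

Neither hypothesis of the rigidity statement can be relaxed. In both of the following examples $\s=(1,\dots,1)$.

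For $r=2$, the lines of the Fano plane have $\chi=\cd^2=1$. A line meets a set $B$ in $3|B|/7$ points on average, and this is less than $k_1+1$ if $|B|<2(k_1+1)$. So there is no block cover with one block.

For $r\ge3$, let $\cS$ consist of $r-2$ singletons and the three edges of a triangle disjoint from them. Then $\chi=1$ and $\cd^r=r-2$, one short of equality. A cover with one block would need $k_1=0$ and $|B_1|\ge r$, which is not allowed.

We have not determined $\chi(\KG^r_s\binom{[n]}k)$ for all parameters. It is natural to ask whether it always equals the least number of blocks in a block cover. Corollary~\ref{c:strict} shows, for $s\ne r/2$, that the two numbers agree whenever one of them is at most $\lceil(\cd^r_s+1)/(r-g)\rceil$ and the block number does not exceed this value, or the chromatic number equals $\cd^r_s/(r-g)$. The exchange argument depends on exact equality, and we do not know how to extend it to the remaining cases.

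\end{document}
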